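\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\s}{\sigma}
\newcommand{\setm}{\setminus}
\newcommand{\binfty}{{\boldsymbol{\infty}}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\dhat}{\hat{d}}
\newcommand{\nuhat}{\hat{\nu}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\dt}{\tilde{d}}
\newcommand{\nut}{\tilde{\nu}}
\newcommand{\hti}{\tilde{h}}
\newcommand{\rhot}{\tilde{\rho}}
\newcommand{\M}{\dot{M}^{\theta}_{p,q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

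\begin{document}

\title{Besov and Triebel--Lizorkin energies under sphericalization
and flattening without uniform perfectness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
For arbitrary complete metric spaces with a doubling measure, we construct
sphericalizations, flattenings and inversions which preserve the symmetric
Besov (fractional Sobolev) energy and the Haj\l asz--Triebel--Lizorkin
seminorms. Uniform perfectness at the base point, assumed in earlier work,
is not needed for this. It turns out to be equivalent to the doubling
property of the deformed measure. We also prove a Liouville type theorem:
up to dilations and biLipschitz equivalence, there are no other deformations
between doubling spaces which preserve the Besov energies uniformly in the
integrability exponent. Finally, we show that doubling can always be
restored by adding countably many isolated points.}

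\medskip
\noindent{\small \emph{Key words and phrases}:
Besov energy, doubling measure, flattening, Haj\l asz--Triebel--Lizorkin
space, Liouville theorem, sphericalization, uniform perfectness.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 30L10. Secondary: 31E05, 46E36.}

\section{Introduction}

A sphericalization makes an unbounded metric space bounded by turning
infinity into an ordinary point $\binfty$. A flattening sends a base point
$b$ of a bounded space to infinity, and an inversion does both things at
once. The usefulness of such a deformation in analysis depends on which
energies it preserves. Our starting point is the Besov (fractional Sobolev)
energy
\begin{equation} \label{eq-Besov}
[u]_{\theta,p,Z}^p=\int_Z\int_Z \frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}}
 \frac{d\nu(y)\,d\nu(x)}{\nu(B(x,d(x,y)))+\nu(B(y,d(x,y)))}
\end{equation}
on a complete metric space $(Z,d)$ with a doubling measure $\nu$.

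Bj\"orn--Bj\"orn--Korte--Rogovin--Takala~\cite[Theorem~1.1]{BBKRT} found
deformations which preserve both this energy and the doubling property,
provided that $Z$ is uniformly perfect at $b$ for radii $r\ge m_0$. Here
$m_0=1$ for sphericalizations and $m_0=0$ otherwise. Without that hypothesis
their sphericalized space need not even be bounded, see
Example~\ref{ex-sparse}. In this paper we remove the hypothesis from the
energy estimate, extend the estimate to the Triebel--Lizorkin scale, and
determine all deformations for which the full conclusion of their theorem
holds.

Our first result is the following. The terminology is explained in
Section~\ref{sect-prelim}.

\begin{thm} \label{thm-main}
Let $(Z,d)$ be a complete metric space with a doubling measure $\nu$, and let
$b\in Z$, $m_0\ge0$ and $\s>0$. If $m_0=0$, assume that $b$ is not isolated.
Define $(\Zhat,\dhat,\nuhat)$ by \eqref{eq-h}--\eqref{eq-nuhat} below, and
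let $0<p<\infty$ and $\theta=\s/p$.
\begin{enumerate}
\item \label{m-spher}
The space $\Zhat$ is proper. It is a sphericalization of $Z$ if $Z$ is
unbounded and $m_0>0$. If $m_0=0$, it is a flattening or an inversion,
according as $Z$ is bounded or not.
\item \label{m-Besov}
For all measurable $u$,
\[
 [u]_{\theta,p,\Zhat}^p\simeq[u]_{\theta,p,Z}^p,
\]
with constants depending only on $\s$ and the doubling constant $C_\nu$.
\item \label{m-TL}
For all $0<q\le\infty$ and all measurable $u$,
\[
 \|u\|_{\M(\Zhat)}\simeq\|u\|_{\M(Z)},
\]
with constants depending only on $\s$, $C_\nu$, $p$ and $q$.
\item \label{m-doubl}
The measure $\nuhat$ is doubling if and only if $Z$ is uniformly perfect at
$b$ for radii $r\ge m_0$.
\end{enumerate}
\end{thm}

An isolated point cannot be sent to infinity, so the assumption on $b$ is
unavoidable. The case $q=\infty$ of \ref{m-TL} concerns the
Haj\l asz--Sobolev spaces. As far as we know, \ref{m-TL} is new also for
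uniformly perfect spaces.

The deformation is given by a closed formula rather than by chains or curves.
Let $m(x)=d(x,b)+m_0$, $Z'=\{x\in Z:m(x)>0\}$ and
\begin{equation} \label{eq-h}
 h(t)=\biggl(\int_1^2\nu(B(b,st))\,ds\biggr)^{-1/\s}.
\end{equation}
For $x,y\in Z'$ we write $h(x)=h(m(x))$ and set
\begin{align}
 \delta(x,y)&=\min\biggl\{1,\log_2\biggl(1+
   \frac{d(x,y)}{\min\{m(x),m(y)\}}\biggr)\biggr\}, \label{eq-delta}\\
 \dhat(x,y)&=|h(x)-h(y)|+\min\{h(x),h(y)\}\,\delta(x,y), \label{eq-dhat}\\
 d\nuhat&=(h/m)^\s\,d\nu. \label{eq-nuhat}
\end{align}
If $Z$ is bounded, then $\Zhat=Z'$. Otherwise $\Zhat=Z'\cup\{\binfty\}$, with
$h(\binfty)=0$, $\dhat(x,\binfty)=h(x)$ and $\nuhat(\{\binfty\})=0$.

The constants in \cite[Theorem~1.1]{BBKRT}, like those in \ref{m-Besov},
depend on $p$ and $\theta$ only through $p\theta$. Our second result says that
this property characterizes the deformations. Nothing is assumed about the
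form of the new metric and measure, and no base point is given in advance.

\begin{thm} \label{thm-Liouville}
Let $(Z,d)$ be a complete metric space with a doubling measure $\nu$, and let
$\s>0$. Let $X\subset Z$ be open with $\nu(Z\setm X)=0$. Equip $X$ with a
metric $d'$ inducing the same topology as $d$, and with a measure $\nu'$ which
is doubling with respect to $d'$. Then the following are equivalent.
\begin{enumerate}
\item \label{L-a}
There is $C_0$ such that for all $p\ge1$ and all Borel functions $u$ on $Z$,
\[
 C_0^{-1}[u]_{\s/p,p,Z}^p\le[u]_{\s/p,p,X}^p\le C_0[u]_{\s/p,p,Z}^p.
\]
\item \label{L-b}
For some $\lambda>0$, one of the following holds on $X$.
\begin{itemize}
\item[\textup{(i)}] $d'\simeq\lambda d$ and $\nu'\simeq\lambda^\s\nu$.
\item[\textup{(ii)}] $d'\simeq\lambda\dhat$ and $\nu'\simeq\lambda^\s\nuhat$
for some $b\in Z$ and $m_0\ge0$ such that $X\subset Z'$ and $Z$ is uniformly
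perfect at $b$ for radii $r\ge m_0$.
\end{itemize}
\end{enumerate}
If \ref{L-a} holds, then the comparison and uniform perfectness constants in
\ref{L-b} depend only on $C_0$, $C_\nu$, $C_{\nu'}$ and $\s$.
\end{thm}

In particular, uniform perfectness is necessary for the full conclusion of
\cite[Theorem~1.1]{BBKRT}, whatever construction is used. Our third result
shows that the obstruction disappears if one may add some isolated points.

\begin{thm} \label{thm-ray}
Under the assumptions of Theorem~\ref{thm-main}, there is a proper metric
space $(\Zt,\dt)$ with a doubling measure $\nut$ such that the following hold
for $1\le p<\infty$ and $\theta=\s/p$.
\begin{enumerate}
\item \label{r-a}
$\Zt=\Zhat\cup Y$, where $Y$ is a countable set of isolated points, and
Theorem~\ref{thm-main}\ref{m-spher} holds for $(\Zhat,\dt)$.
\item \label{r-b}
$[v|_{Z'}]_{\theta,p,Z}\lesssim[v]_{\theta,p,\Zt}$ for all measurable $v$ on
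$\Zt$.
\item \label{r-c}
There is a linear operator $E$ such that $Eu=u$ on $Z'$ and
$[Eu]_{\theta,p,\Zt}\simeq[u]_{\theta,p,Z}$ whenever
$[u]_{\theta,p,Z}<\infty$.
\end{enumerate}
The doubling constant of $\nut$ depends only on $C_\nu$ and $\s$, and the
comparison constants in addition on $p$.
\end{thm}

The energy in \cite{BBKRT} contains only the first of the two balls in
\eqref{eq-Besov}. The symmetric version is used e.g.\ in
Di~Marino--Squassina~\cite{DS} and Kline--Lahti--Li--Zhou~\cite{KLLZ}.
The two versions are comparable for doubling measures, so the choice matters
only in Theorem~\ref{thm-main}\ref{m-Besov}, where $\nuhat$ may be nondoubling
and we do use the symmetric one. Under the assumptions of \cite{BBKRT}, our
metric and measure are comparable to theirs, as is seen by comparing
Lemmas~\ref{lem-metric} and~\ref{lem-local} with
\cite[Lemma~4.2 and Corollary~5.4]{BBKRT}. Thus Theorem~\ref{thm-main}
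contains \cite[Theorem~1.1]{BBKRT}. The density $h/m$ is, up to constants, the
one discovered there, and the proof of \ref{m-Besov} follows their idea of
comparing the kernels pointwise. The new ingredient is the way in which
$\dhat$ crosses empty annuli.

Sphericalizations and inversions of metric spaces go back to
Bonk--Kleiner~\cite{BK}, Balogh--Buckley~\cite{BaBu} and
Buckley--Herron--Xie~\cite{BHX}. Their effect on doubling measures and
Poincar\'e inequalities was studied by, among others,
Li--Shanmugalingam~\cite{LS}, Bj\"orn--Bj\"orn--Li~\cite{BBL} and
Korte--Rogovin--Shanmugalingam--Takala~\cite{KRST1}. In \cite{KRST2}, the
latter authors showed that a whole class of densities preserves the Besov
energy with $0<\theta<1$ on uniformly perfect boundaries of uniform domains
supporting a Poincar\'e inequality. Our proofs also cover a class of
densities, modelled on their conditions, but need no ambient domain and no
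restriction on $\theta$, see Theorems~\ref{thm-doubl}, \ref{thm-Besov}
and~\ref{thm-TL}.

On Ahlfors $Q$-regular spaces with $p\theta=Q$, quasiconformal and
quasisymmetric invariance of Besov and Triebel--Lizorkin spaces is known from
Bourdon--Pajot~\cite{BP}, Koskela--Yang--Zhou~\cite{KYZ} and
Bonk--Saksman--Soto~\cite{BSS}. Converse results for a fixed exponent were
obtained by Koch--Koskela--Saksman--Soto~\cite{KKSS} and
Lehrb\"ack--Shanmugalingam~\cite{LeS} under Ahlfors regularity and
connectivity assumptions. Theorem~\ref{thm-Liouville} needs neither, but its
uniformity in $p$ cannot be dropped, see Remark~\ref{rmk-Liouville}. We do not
characterize the spaces which have a doubling, energy-preserving
sphericalization for one fixed $p$. Example~\ref{ex-sparse} shows that not all
spaces do.

Section~\ref{sect-prelim} contains definitions and a lemma about nonempty
annuli, which takes over the role of uniform perfectness. The four parts of
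Theorem~\ref{thm-main} are proved in
Sections~\ref{sect-metric}--\ref{sect-TL}, Theorem~\ref{thm-Liouville} in
Section~\ref{sect-Liouville} and Theorem~\ref{thm-ray} in
Section~\ref{sect-ray}.

\section{Preliminaries} \label{sect-prelim}

\emph{From now on, $(Z,d)$ is a complete metric space with at least two
points, $\nu$ is a doubling measure on $Z$, and $\s>0$. Except in
Section~\ref{sect-Liouville}, we also fix $b\in Z$ and $m_0\ge0$, with $b$
nonisolated if $m_0=0$.}

\medskip

Balls are open and functions are real-valued. We let $|x|=d(x,b)$,
$B_t=B(b,t)$ and $V(t)=\nu(B_t)$. The notation $A\lesssim A'$ means that
$A\le CA'$ with $C$ depending only on the data in the statement at hand, and
$A\simeq A'$ means that $A\lesssim A'\lesssim A$. We shall often use that for
$a_n\ge0$ and $r,\varepsilon>0$,
\begin{equation} \label{eq-sum}
 \biggl(\sum_{n=0}^\infty a_n\biggr)^r
 \le C(r,\varepsilon)\sum_{n=0}^\infty 2^{\varepsilon n}a_n^r.
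\end{equation}
Indeed, if $S$ denotes the last sum, then $a_n\le2^{-\varepsilon n/r}S^{1/r}$.

\subsection{Deformations and uniform perfectness}

We use the terminology of \cite[Section~2]{BBKRT}. Let $d'$ be a metric on
$Z'$ inducing the same topology as $d$, and consider the following properties.
\begin{itemize}
\item[(S)] The completion of $(Z',d')$ adds a single point $\binfty$, and
$d'(x_n,\binfty)\to0$ if and only if $|x_n|\to\infty$.
\item[(F)] For $x_0\in Z'$, we have $d'(x_n,x_0)\to\infty$ if and only if
$|x_n|\to0$.
\end{itemize}
Then $d'$ gives a \emph{sphericalization} if $Z'=Z$, $d'$ is bounded and (S)
holds. When $Z'=Z\setm\{b\}$, it gives a \emph{flattening} if $Z$ is bounded,
$d'$ is complete and unbounded, and (F) holds. It gives an \emph{inversion} if
$Z$ is unbounded and both (S) and (F) hold.

We call $Z$ \emph{uniformly perfect at $b$ for radii $r\ge m_0$} if for some
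$\kappa>1$, the set $B_{\kappa r}\setm B_r$ is nonempty for every positive
$r\ge m_0$ with $B_r\ne Z$.

\subsection{Doubling measures and nonempty annuli}

A Borel regular measure $\nu$ is \emph{doubling} if
$0<\nu(B(x,2r))\le C_\nu\nu(B(x,r))<\infty$ for all balls. Two balls then have
comparable measures if their radii are comparable to $r$ and their centres are
at distance $\lesssim r$. Moreover, $Z$ is proper, i.e.\ closed bounded sets
are compact. See \cite[Proposition~3.1 and Lemma~3.6]{BBbook} for these facts.

Let $\mathcal D=\{2^km_0:k=0,1,\dots\}$ if $m_0>0$, and
$\mathcal D=\{2^k:k\in\mathbf Z\}$ if $m_0=0$. The annuli $\{t\le m<2t\}$,
$t\in\mathcal D$, partition $Z'$. We list the \emph{nonempty} ones in
increasing order as
\[
 A_i=\{x:t_i\le m(x)<2t_i\},\quad i\in I,
\]
where $I$ is an interval in $\mathbf Z$. Thus $m_0\le t_i\le\frac12t_{i+1}$.
The set $I$ is unbounded from above if $Z$ is unbounded, and from below
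precisely when $m_0=0$. For a function $\psi$ on $(0,\infty)$ we write
$\psi(x)=\psi(m(x))$ and $\psi_i=\psi(t_i)$. The enlarged annuli
\[
 A_i^*=\{x:\tfrac12t_i<m(x)<4t_i\}
\]
have bounded overlap. Since $B(x,\frac12t_i)\subset A_i^*\subset B_{4t_i}$ for
$x\in A_i$, we have $\nu(A_i)\le\nu(A_i^*)\simeq V_i$.

\begin{lem} \label{lem-annuli}
There is $\alpha>0$ such that
\begin{equation} \label{eq-V}
 V_{i+1}\simeq V_i \quad\text{and}\quad
 V_j\lesssim2^{-\alpha(k-j)}V_k\quad\text{for } j\le k,
\end{equation}
with $\alpha$ and the constants depending only on $C_\nu$. Moreover, $Z$ is
uniformly perfect at $b$ for radii $r\ge m_0$ if and only if the ratios
$t_{i+1}/t_i$ are bounded, quantitatively.
\end{lem}

\begin{proof}
If $|x|<\frac12t_{i+1}$, then $m(x)<t_{i+1}$ and hence $m(x)<2t_i$. Thus
$V(\frac12t_{i+1})\le V(2t_i)$, and $V_{i+1}\le C_\nu^2V_i$. If $i,i+4\in I$
and $x\in A_{i+2}$, then $|x|\ge\frac34t_{i+2}$ and
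\[
 B(x,\tfrac12t_{i+2})\subset B_{t_{i+4}}\setm B_{t_i}.
\]
This ball has measure $\gtrsim V_i$. Hence $V_{i+4}\ge(1+c)V_i$ with
$c=c(C_\nu)>0$, and \eqref{eq-V} follows by iteration.

Assume uniform perfectness, and let $t_{i+1}\ge4t_i$. Then $B_{2t_i}\ne Z$, so
there is $x$ with $2t_i\le|x|<2\kappa t_i$, and
$t_{i+1}\le m(x)\le(2\kappa+1)t_i$. Conversely, assume that $t_{i+1}\le Mt_i$
for all $i$, where $M\ge2$. Let $r\ge m_0$ be positive with $B_r\ne Z$, and let
$i$ be the largest index with $t_i<2r$. If $i+1\in I$, then
$A_{i+1}\subset B_{4Mr}\setm B_r$, and otherwise $Z=B_{4r}$. So we can take
$\kappa=4M$.
\end{proof}

\subsection{The energies}

We always let $0<p<\infty$ and $\theta=\s/p$. With
\[
 K(x,y)=d(x,y)^\s\bigl(\nu(B(x,d(x,y)))+\nu(B(y,d(x,y)))\bigr),
\]
the energy \eqref{eq-Besov} is the integral of $|u(x)-u(y)|^p/K(x,y)$ over
$\{x\ne y\}$. Balls and kernels in the other spaces are denoted by $\Bhat$,
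$\Khat$, $B'$, $K'$ and so on.

Following Koskela--Yang--Zhou~\cite{KYZ}, a sequence $(g_n)_{n\in\mathbf Z}$ of
measurable functions with values in $[0,\infty]$ is a \emph{fractional
gradient} of $u$ if, for $x$ and $y$ outside a null set,
\begin{equation} \label{eq-grad}
 |u(x)-u(y)|\le d(x,y)^\theta(g_n(x)+g_n(y))
 \quad\text{when } 2^{-n-1}\le d(x,y)<2^{-n}.
\end{equation}
The \emph{Haj\l asz--Triebel--Lizorkin seminorm} $\|u\|_{\M(Z)}$ is the infimum
of $\bigl\|\|(g_n)\|_{\ell^q}\bigr\|_{L^p(\nu)}$ over all fractional gradients
of $u$.

\section{The deformed metric} \label{sect-metric}

\emph{In this section, $h:(0,\infty)\to(0,\infty)$ is any \textup{height
function}, by which we mean that $h(t)$ is nonincreasing and $t^Lh(t)$ is
nondecreasing for some $L>0$. We define $(\Zhat,\dhat,\nuhat)$ by
\eqref{eq-delta}--\eqref{eq-nuhat}. Constants depend only on $C_\nu$, $\s$ and
$L$.}

\medskip

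Let
\[
 \rho(t)=h(t)/t \quad\text{and}\quad w(t)=\rho(t)^\s V(t).
\]
Each of $h$, $\rho$, $V$ and $w$ takes comparable values at comparable
arguments. A pair $x,y\in Z'$ is \emph{near} if $\frac12m(x)<m(y)<2m(x)$, and
\emph{far} otherwise. Note that
\begin{equation} \label{eq-far}
 m(x)\le\tfrac12m(y)\le d(x,y)\le2m(y)\quad\text{if } m(y)\ge2m(x).
\end{equation}
The function $\delta$ is a truncation of the distance ratio metric of
Gehring--Osgood~\cite{GO} and Vuorinen~\cite{Vu}, and \eqref{eq-dhat} is a
standard way of metrizing a cone.

\begin{lem} \label{lem-metric}
The function $\dhat$ is a metric on $\Zhat$, and
\begin{equation} \label{eq-max}
 |h(x)-h(y)|\le\dhat(x,y)\le\max\{h(x),h(y)\}.
\end{equation}
The second inequality is an equality for far pairs.
\end{lem}

\begin{proof}
Let $x,y,z\in Z'$ with $m(x)\le m(y)$. Since $m(z)\le m(x)+d(x,z)$,
\[
 1+\frac{d(x,y)}{m(x)}\le
 \biggl(1+\frac{d(x,z)}{m(x)}\biggr)\biggl(1+\frac{d(z,y)}{m(z)}\biggr).
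\]
Hence $\delta$ is a metric. For $\tau>0$, let $\delta_\tau(x,y)$ be
$\delta(x,y)$, $1$ or $0$, according as two, one or none of the numbers $h(x)$
and $h(y)$ exceed $\tau$. As $\delta\le1$, this is a pseudometric on $\Zhat$,
and so is $\dhat=\int_0^\infty\delta_\tau\,d\tau$. Clearly $\dhat$ separates
points and satisfies \eqref{eq-max}. For far pairs, $\delta=1$ by
\eqref{eq-far}.
\end{proof}

\begin{lem} \label{lem-local}
For near pairs, $\dhat(x,y)\simeq\rho(x)d(x,y)$. There is $C_1\ge2$ such that
for $x\in Z'$ and $0<s\le\frac12$,
\begin{gather}
 B(x,sm(x)/C_1)\subset\Bhat(x,sh(x))\subset B(x,sm(x)), \label{eq-incl}\\
 \nuhat(\Bhat(x,sh(x)))\simeq\rho(x)^\s\nu(B(x,sm(x))). \label{eq-small}
\end{gather}
In particular, $\nuhat(\Bhat(x,sh(x)))\simeq w(x)$ if also $s\gtrsim1$.
\end{lem}

\begin{proof}
Since $\log_2(1+a)\ge a$ for $0\le a\le1$, we have for all $x,y\in Z'$,
\[
 \dhat(x,y)\ge h(x)\delta(x,y)\ge\rho(x)\min\{m(x),d(x,y)\}.
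\]
If $m(x)\le m(y)$, then
\[
 h(x)-h(y)\le h(x)\log\frac{h(x)}{h(y)}\le Lh(x)\log\frac{m(y)}{m(x)}
 \le L\rho(x)d(x,y),
\]
and so $\dhat(x,y)\le(L+2)\rho(x)d(x,y)$. Near pairs satisfy
$\rho(x)\simeq\rho(y)$ and $d(x,y)\le3m(x)$, and every point in
$B(x,\frac12m(x))$ forms a near pair with $x$. This gives the first claim and
\eqref{eq-incl}. The doubling property of $\nu$ then yields \eqref{eq-small}.
\end{proof}

\begin{prop} \label{prop-spher}
Assume that $\lim_{t\to\infty}h(t)=0$ if $Z$ is unbounded, and that
$\lim_{t\to0}h(t)=\infty$ if $m_0=0$. Then the conclusion of
Theorem~\ref{thm-main}\ref{m-spher} holds.
\end{prop}

\begin{proof}
The two topologies on $Z'$ agree by \eqref{eq-incl}. Along a $\dhat$-bounded
sequence in $Z'$, the function $h$ is bounded and hence $m$ is bounded away
from $0$. Such a sequence has a subsequence which either converges in $Z'$, as
$Z$ is proper, or satisfies $m\to\infty$ and thus converges to $\binfty$. So
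$\Zhat$ is proper and is the completion of $Z'$. If $Z$ is unbounded, then (S)
follows from $\dhat(x,\binfty)=h(x)$. By \eqref{eq-max}, we have
$\dhat\le h(m_0)$ if $m_0>0$, while (F) holds if $m_0=0$.
\end{proof}

\section{When the deformed measure is doubling} \label{sect-doubl}

We call a height function \emph{admissible} if there are $\Lambda,\beta>0$ such
that
\begin{equation} \label{eq-adm}
 h_i\le\Lambda h_{i+1}\quad\text{and}\quad
 \frac{h_k}{h_j}+\frac{w_k}{w_j}\le\Lambda2^{-\beta(k-j)}
 \quad\text{for } j\le k.
\end{equation}
Proposition~\ref{prop-spher} applies to every admissible $h$, so the next lemma
proves Theorem~\ref{thm-main}\ref{m-spher}.

\begin{lem} \label{lem-can}
The function \eqref{eq-h} is admissible, with $L$, $\Lambda$ and $\beta$
depending only on $C_\nu$ and $\s$. It satisfies $h(t)^\s\simeq1/V(t)$ and
$w(t)\simeq t^{-\s}$.
\end{lem}

\begin{proof}
The function $H(t)=h(t)^{-\s}=t^{-1}\int_t^{2t}V(\tau)\,d\tau$ is nondecreasing
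and locally Lipschitz, and $V\le H\le C_\nu V$. Moreover,
$tH'(t)\le2V(2t)\le2C_\nu H(t)$ for a.e.\ $t$, so we can take $L=2C_\nu/\s$.
Now \eqref{eq-adm} follows from \eqref{eq-V} and $t_{i+1}\ge2t_i$.
\end{proof}

\begin{example} \label{ex-power}
If $Z$ is uniformly perfect at $b$ for radii $r\ge m_0$, then
$h(t)=t^{-\gamma}$ is admissible whenever $\gamma>0$ and
$(1+\gamma)\s>\log_2C_\nu$. This follows from Lemma~\ref{lem-annuli} and
$V_k/V_j\le(t_k/t_j)^{\log_2C_\nu}$. For $\gamma=1$ we get
$\dhat(x,y)\simeq d(x,y)/(m(x)m(y))$, as in \cite{BK} and~\cite{BHX}.
\end{example}

\emph{In the rest of this section and in Sections~\ref{sect-Besov}
and~\ref{sect-TL}, $h$ is admissible, and constants may depend on $C_\nu$,
$\s$, $L$, $\Lambda$ and $\beta$.}

\medskip

Since $\nu(A_j^*)\simeq V_j$, it follows from \eqref{eq-adm} that
\begin{equation} \label{eq-tail}
 \nuhat(A_j^*)\simeq w_j\quad\text{and}\quad
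 \nuhat(\{m>\tfrac12t_j\})\le\sum_{k\ge j}\nuhat(A_k^*)\lesssim w_j.
\end{equation}

\begin{thm} \label{thm-doubl}
The measure $\nuhat$ is doubling on $\Zhat$ if and only if $Z$ is uniformly
perfect at $b$ for radii $r\ge m_0$. The equivalence is quantitative.
\end{thm}

\begin{proof}
Assume that $\nuhat$ is doubling, and let $x\in A_i$ and $y\in A_{i+1}$. Then
$\dhat(x,y)\le h(x)\simeq h(y)$, and so by Lemma~\ref{lem-local},
\[
 w_i\simeq\nuhat(\Bhat(x,\tfrac12h(x)))
 \simeq\nuhat(\Bhat(y,\tfrac12h(y)))\simeq w_{i+1}.
\]
As $t_i^\s=h_i^\s V_i/w_i$, we get $t_{i+1}\simeq t_i$, and
Lemma~\ref{lem-annuli} gives uniform perfectness.

Conversely, assume that $t_{i+1}\simeq t_i$, and hence $w_{i+1}\simeq w_i$. Let
$x\in\Zhat$ and $r>0$. If $r\le\frac14h(x)$, then the doubling inequality
follows from \eqref{eq-small}. Otherwise $\Bhat(x,2r)\subset\{h<6r\}$ by
\eqref{eq-max}. Let $j$ be the smallest index for which $A_j$ meets
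$\{h<6r\}$. Then $h_j\lesssim r$, and $\nuhat(\Bhat(x,2r))\lesssim w_j$ by
\eqref{eq-tail}. By \eqref{eq-adm} there is a positive integer $n$, depending
only on the data, such that $h(\frac12t_k)<r$ for all $k\ge j+n$ in $I$.

If $x\in A_k$ with $j\le k<j+n$, then
$\nuhat(\Bhat(x,r))\gtrsim w_k\simeq w_j$ by Lemma~\ref{lem-local}. If not, then
$j+n\in I$, and $h<r$ both at $x$ and on $A_{j+n}^*$. Thus
$A_{j+n}^*\subset\Bhat(x,r)$ by \eqref{eq-max}, and again
$\nuhat(\Bhat(x,r))\gtrsim w_{j+n}\simeq w_j$.
\end{proof}

\section{Comparison of the Besov energies} \label{sect-Besov}

With respect to $\nu\times\nu$, the energy on $\Zhat$ has the kernel
\[
 J(x,y)=\frac{\rho(x)^\s\rho(y)^\s}{\Khat(x,y)}.
\]

\begin{lem} \label{lem-kernel}
If $x\ne y$ is a near pair, then $J(x,y)\simeq1/K(x,y)$. If $m(y)\ge2m(x)$, then
\begin{equation} \label{eq-kernel}
 \Khat(x,y)\simeq h(x)^\s w(x),\quad
 J(x,y)\simeq\frac{\rho(y)^\s}{h(x)^\s V(x)}
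 \quad\text{and}\quad K(x,y)\simeq m(y)^\s V(y).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $m(x)\le m(y)$, so that $r:=\dhat(x,y)\le h(x)$. If
$z\in Z'$ and $m(z)\le\frac12m(x)$, then Lemma~\ref{lem-metric} gives
\[
 \dhat(x,z)=\dhat(y,z)=h(z)\ge r.
\]
Hence both $\Bhat(x,r)$ and $\Bhat(y,r)$ avoid $\{m\le\frac12m(x)\}$, and have
measure $\lesssim w(x)$ by \eqref{eq-tail}. This observation replaces the
doubling property of $\nuhat$.

{\bf Case 1:} $r\ge2^{-L-1}h(x)$. Then $\nuhat(\Bhat(x,r))\gtrsim w(x)$ by
Lemma~\ref{lem-local}, and so $\Khat(x,y)\simeq h(x)^\s w(x)$. All far pairs
belong to this case, which together with \eqref{eq-far} proves
\eqref{eq-kernel}. For a near pair, $d(x,y)\simeq r/\rho(x)\simeq m(x)$ and thus
\[
 \Khat(x,y)\simeq\rho(x)^{2\s}m(x)^\s V(x)\simeq\rho(x)^\s\rho(y)^\s K(x,y).
\]

{\bf Case 2:} $r<2^{-L-1}h(x)$. Then the pair is near and $r\le\frac12h(y)$. We
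can therefore apply \eqref{eq-small} to both balls. As
$r\simeq\rho(x)d(x,y)$, this again gives
$\Khat(x,y)\simeq\rho(x)^\s\rho(y)^\s K(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\ref{m-Besov}]
By Lemma~\ref{lem-can}, $h^\s V\simeq1$ and $\rho^{-\s}\simeq m^\s V$. Hence
Lemma~\ref{lem-kernel} shows that
\begin{equation} \label{eq-Mobius}
 \Khat(x,y)\simeq\rho(x)^\s\rho(y)^\s K(x,y)\quad\text{for all } x,y\in Z'.
\end{equation}
It remains to integrate, noting that $\nu(Z\setm Z')=0$ by \eqref{eq-V}.
\end{proof}

For other admissible $h$ the kernels need not be comparable, and we control the
far pairs by a chaining argument. Let $U_i=A_{i-1}^*\cup A_i^*$ and
\[
 N(u)=\sum_{i\in I}t_i^{-\s}\inf_{c\in\mathbf R}\int_{U_i}|u-c|^p\,d\nu.
\]
Here and below, terms containing the index $i-1$ are omitted if $i=\min I$.
Taking $c=u(y)$ and averaging over $y\in A_i^*$ gives
\begin{equation} \label{eq-N-upper}
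 N(u)\lesssim\sum_{i\in I}\frac1{t_i^\s V_i}
 \int_{A_i^*}\int_{U_i}|u(x)-u(y)|^p\,d\nu(x)\,d\nu(y).
\end{equation}
If $N(u)<\infty$, choose $c_i$ attaining the infima, and let $f=|u-c_i|$ on
$A_i$ and $e_i=|c_i-c_{i-1}|$. Since $A_{i-1}^*\subset U_{i-1}\cap U_i$ and
$\nu(A_{i-1}^*)\simeq V_i$, we have
\begin{equation} \label{eq-N-lower}
 \sum_{i\in I}t_i^{-\s}\biggl(\int_{A_i}f^p\,d\nu+V_ie_i^p\biggr)\lesssim N(u).
\end{equation}
Moreover, every far pair can be written as $x\in A_j$, $y\in A_k$ with $j<k$,
and then
\begin{equation} \label{eq-chain}
 |u(x)-u(y)|\le f(x)+f(y)+\sum_{j<i\le k}e_i.
\end{equation}
Finally, let $N_0(u)$ be the part of the integral $[u]_{\theta,p,Z}^p$ taken over
near pairs.

\begin{thm} \label{thm-Besov}
For every admissible $h$ and every measurable $u$,
\[
 [u]_{\theta,p,\Zhat}^p\simeq N_0(u)+N(u)\simeq[u]_{\theta,p,Z}^p,
\]
where the constants may also depend on $p$.
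\end{thm}

\begin{proof}
The second comparison follows from the first, applied to \eqref{eq-h}, and
Theorem~\ref{thm-main}\ref{m-Besov}. We prove the first. By
Lemma~\ref{lem-kernel}, the contribution of the near pairs to
$[u]_{\theta,p,\Zhat}^p$ is comparable to $N_0(u)$. The same lemma and
$h_{i-1}\simeq h_i$ show that $J(x,y)\gtrsim1/(t_i^\s V_i)$ for $x\in U_i$ and
$y\in A_i^*$. Hence $N(u)\lesssim[u]_{\theta,p,\Zhat}^p$, by \eqref{eq-N-upper}
and the bounded overlap.

Now let $N(u)<\infty$. By \eqref{eq-kernel}, \eqref{eq-chain} and
\eqref{eq-sum}, the contribution of the far pairs is at most a constant times
\[
 \sum_{j<k}\frac{w_k}{h_j^\s V_jV_k}\int_{A_j}\int_{A_k}
 \biggl(f(x)^p+f(y)^p+\sum_{j<i\le k}2^{\beta(k-i)/2}e_i^p\biggr)
 \,d\nu(y)\,d\nu(x).
\]
We have $\nu(A_i)\lesssim V_i$ and, by \eqref{eq-adm} and the definition of $w$,
\begin{equation} \label{eq-geom}
 \sum_{j\le i}h_j^{-\s}\lesssim h_i^{-\s},\quad
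 \sum_{k\ge i}2^{\beta(k-i)/2}w_k\lesssim w_i
 \quad\text{and}\quad \frac{w_i}{h_i^\s}=\frac{V_i}{t_i^\s}.
\end{equation}
After changing the order of summation, each of the three terms is therefore
bounded by a constant times the left-hand side of \eqref{eq-N-lower}.
\end{proof}

\section{Comparison of the Triebel--Lizorkin seminorms} \label{sect-TL}

The following result contains Theorem~\ref{thm-main}\ref{m-TL}.

\begin{thm} \label{thm-TL}
Let $h$ be admissible and $0<q\le\infty$. Then
$\|u\|_{\M(\Zhat)}\simeq\|u\|_{\M(Z)}$ for every measurable $u$, where the
constants may also depend on $p$ and $q$.
\end{thm}

\begin{proof}
Suppose that $u$ has a fractional gradient with norm $G<\infty$ in one of the
two spaces. We denote it by $(g_n)$ in $Z$ and by $(\hat g_n)$ in $\Zhat$. In
the other space we shall find two sequences with norms $\lesssim G$, which
satisfy \eqref{eq-grad} for near and far pairs, respectively. Their maximum is
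then the required fractional gradient.

{\bf Step 1:} \emph{Near pairs.} Here
$\dhat(x,y)\simeq\rho(x)d(x,y)\simeq\rho(y)d(x,y)$. Thus, for a large $C$, we
can pass from $Z$ to $\Zhat$ and from $\Zhat$ to $Z$ by using the sequences
\[
 C\rho(x)^{-\theta}\max_{|l-n-\log_2\rho(x)|\le C}g_l(x)
 \quad\text{and}\quad
 C\rho(x)^{\theta}\max_{|l-n+\log_2\rho(x)|\le C}\hat g_l(x),
\]
respectively. Their norms are $\lesssim G$, since
$d\nuhat=\rho^{\theta p}\,d\nu$.

{\bf Step 2:} $N(u)\lesssim G^p$. Let $g=\sup_ng_n$ or
$g=\rho^\theta\sup_n\hat g_n$, depending on which gradient is given. Then
$\|g\|_{L^p(\nu)}\le G$. On $U_i$ we have $d\lesssim t_i$, $\dhat\lesssim h_i$
and $h_i/\rho\lesssim t_i$. So in both cases,
\[
 |u(x)-u(y)|\lesssim t_i^\theta(g(x)+g(y))\quad\text{for a.e.\ } x,y\in U_i.
\]
Now \eqref{eq-N-upper} gives
$N(u)\lesssim\sum_i\int_{U_i}g^p\,d\nu\lesssim G^p$.

{\bf Step 3:} \emph{Far pairs in $Z$.} For $z\in A_j$, let $\gamma_k(z)=0$ if
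$k<j$, and
\[
 \gamma_k(z)=t_k^{-\theta}\biggl(f(z)+\sum_{j<i\le k}e_i\biggr)
 \quad\text{if } k\ge j.
\]
A far pair $x\in A_j$, $y\in A_k$ with $j<k$ satisfies $d(x,y)\simeq t_k$ and,
by \eqref{eq-chain},
$|u(x)-u(y)|\le t_k^\theta(\gamma_k(x)+\gamma_k(y))$. Hence, for a large $C$,
the sequence
\begin{equation} \label{eq-reindex}
 C\sup\{\gamma_k:C^{-1}\le2^nt_k\le C\},\quad n\in\mathbf Z,
\end{equation}
with $\sup\varnothing=0$, satisfies \eqref{eq-grad} for far pairs. Its
$\ell^q$-norm is $\lesssim\|(\gamma_k)\|_{\ell^q}$, as each $k$ is used for
boundedly many $n$. With $s=\min\{1,q\}$ and $z\in A_j$, we have
\[
 \|(\gamma_k(z))\|_{\ell^q}^s\le\sum_{k\ge j}\gamma_k(z)^s
 \lesssim(t_j^{-\theta}f(z))^s+\sum_{i>j}(t_i^{-\theta}e_i)^s,
\]
and so by \eqref{eq-sum},
\[
 \|(\gamma_k(z))\|_{\ell^q}^p
 \lesssim t_j^{-\s}f(z)^p+\sum_{i>j}2^{\alpha(i-j)/2}t_i^{-\s}e_i^p.
\]
By \eqref{eq-V}, $\sum_{j<i}2^{\alpha(i-j)/2}\nu(A_j)\lesssim V_i$. Integrating
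with respect to $\nu$ and using \eqref{eq-N-lower}, we obtain the bound
$CN(u)$.

{\bf Step 4:} \emph{Far pairs in $\Zhat$.} For $z\in A_k$, let
$\hat\gamma_j(z)=0$ if $j>k$, and
\[
 \hat\gamma_j(z)=h_j^{-\theta}\biggl(f(z)+\sum_{j<i\le k}e_i\biggr)
 \quad\text{if } j\le k.
\]
A far pair as in Step~3 satisfies $\dhat(x,y)\simeq h_j$ and
$|u(x)-u(y)|\le h_j^\theta(\hat\gamma_j(x)+\hat\gamma_j(y))$. We therefore use
\eqref{eq-reindex} with $\hat\gamma_j$ and $h_j$ in place of $\gamma_k$ and
$t_k$. Since $\sum_{j\le i}h_j^{-\theta s}\lesssim h_i^{-\theta s}$, the
computation in Step~3 gives
\[
 \|(\hat\gamma_j(z))\|_{\ell^q}^p
 \lesssim h_k^{-\s}f(z)^p+\sum_{i\le k}2^{\beta(k-i)/2}h_i^{-\s}e_i^p
 \quad\text{for } z\in A_k.
\]
On $A_k$ we have $h_k^{-\s}\,d\nuhat\simeq t_k^{-\s}\,d\nu$, and
$\nuhat(A_k)\lesssim w_k$. By \eqref{eq-geom} and \eqref{eq-N-lower}, the
integral with respect to $\nuhat$ is thus $\lesssim N(u)$.
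\end{proof}

\section{A Liouville type theorem} \label{sect-Liouville}

\emph{In this section, $X$, $d'$ and $\nu'$ are as in
Theorem~\ref{thm-Liouville}, and constants depend only on $C_0$, $C_\nu$,
$C_{\nu'}$ and $\s$. Once $b$ and $m_0$ have been found, $h$ is given by
\eqref{eq-h}.}

\medskip

We need three properties of the kernel, valid in every metric space with a
doubling measure. They follow from
$K(x,y)\simeq d(x,y)^\s\nu(B(x,d(x,y)))$. First,
\begin{equation} \label{eq-quasi}
 K(x,y)\lesssim K(x,z)+K(z,y),
\end{equation}
since $d(x,z)$ or $d(z,y)$ is at least $\frac12d(x,y)$. Second,
\begin{equation} \label{eq-stable}
 K(\xi,\eta)\simeq K(x,y)\quad\text{if } d(\xi,x),d(\eta,y)\le\tfrac14d(x,y).
\end{equation}
Third, for $x\ne y$ and $a>0$, the set $S_a(x,y)=\{z:K(x,z)\le aK(x,y)\}$ lies
between two balls centred at $x$ with radii comparable to $d(x,y)$. Hence, with
constants depending also on $a$,
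\begin{equation} \label{eq-recover}
 \nu(S_a(x,y))\simeq\frac{K(x,y)}{d(x,y)^\s}.
\end{equation}

\begin{lem} \label{lem-phi}
If Theorem~\ref{thm-Liouville}\ref{L-a} holds, then there is
$\varphi:X\to(0,\infty)$ such that
\begin{equation} \label{eq-phi}
 d\nu'\simeq\frac{d\nu}{\varphi}\quad\text{and}\quad
 K'(x,y)\simeq\frac{K(x,y)}{\varphi(x)\varphi(y)}
 \quad\text{for all } x,y\in X.
\end{equation}
\end{lem}

\begin{proof}
Let $F_0,F_1\subset X$ be disjoint nonempty compact sets, let
$\varepsilon=\frac13\dist(F_0,F_1)$ and set
\[
 u=\tfrac12+\tfrac12(1-\dist(\,\cdot\,,F_1)/\varepsilon)_+
   -\tfrac12(1-\dist(\,\cdot\,,F_0)/\varepsilon)_+.
\]
Then $0\le u\le1$, $\{u=0\}=F_0$ and $\{u=1\}=F_1$. Moreover, $u$ is Lipschitz
and constant outside a bounded set. For $p>\s$, a decomposition into dyadic
annuli around $x$ shows that $\int_Z\min\{1,d(x,y)\}^pK(x,y)^{-1}\,d\nu(y)$ is
bounded in $x$. So for large $p$ the energy of $u$ is finite in $Z$, and hence
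in $X$. Letting $p\to\infty$ in \ref{L-a}, we get by dominated convergence that
\begin{equation} \label{eq-rect}
 \int_{F_0\times F_1}\frac{d\nu'\,d\nu'}{K'}\simeq
 \int_{F_0\times F_1}\frac{d\nu\,d\nu}{K}.
\end{equation}

The space $X$ is locally compact and separable, and $\nu$ and $\nu'$ are Radon
measures on it with full support. If $F_0$ is null for one of them, then we can
choose $F_1$ with nonempty interior, and \eqref{eq-rect} shows that $F_0$ is
null for the other. Thus $d\nu'=\omega\,d\nu$ with $0<\omega<\infty$. By inner
regularity and the monotone class theorem, \eqref{eq-rect} extends to all Borel
subsets of $F_0\times F_1$. Countably many such products cover $\{x\ne y\}$,
and so
\[
 \omega(x)\omega(y)\simeq K'(x,y)/K(x,y)\quad\text{for a.e.\ } (x,y)
 \text{ with } x\ne y.
\]

Now fix any $x\ne y$ in $X$. By \eqref{eq-stable} for both kernels, there is
$r>0$ such that $\omega(\xi)\omega(\eta)\simeq K'(x,y)/K(x,y)$ for a.e.\
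$(\xi,\eta)\in B(x,r)\times B(y,r)$. By Fubini's theorem, $\omega$ is a.e.\
comparable to a constant on each of these two balls, and the product of the two
constants is comparable to $K'(x,y)/K(x,y)$. Hence \eqref{eq-phi} holds with
$1/\varphi(x)=\lim_{r\to0}\esssup_{B(x,r)}\omega$.
\end{proof}

The next lemma is related to the fact that maps between bounded spaces which
distort cross-ratios linearly are biLipschitz, cf.\
Kinneberg~\cite[Remark~3.2]{Kin}.

\begin{lem} \label{lem-base}
Assume \eqref{eq-phi}. Then either $\varphi$ is comparable to a constant, or
there are $a>0$, $b\in Z$ and $m_0\ge0$ such that $X\subset Z'$ and
$\varphi\simeq a\rho^{-\s}$ on $X$. If $m_0=0$, then $b$ is not isolated.
\end{lem}

\begin{proof}
Applying \eqref{eq-quasi} first to $K'$ and then to $K$, we get for
$x,y,z\in X$ that
\begin{align}
 \varphi(z)K(x,y)&\lesssim\varphi(y)K(x,z)+\varphi(x)K(z,y) \nonumber\\
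 &\lesssim\varphi(y)K(x,y)+(\varphi(x)+\varphi(y))K(z,y). \label{eq-Ptolemy}
\end{align}
For any base point $b$, the function $\Phi(t)=t^\s V(t)$ increases from $0$ to
$\infty$ and satisfies $\Phi(2t)\simeq\Phi(t)$, $K(z,b)\simeq\Phi(|z|)$ and
$\Phi\simeq\rho^{-\s}$.

{\bf Case 1:} $\inf\varphi>0$. Choose $b\in X$ with
$\varphi(b)\le2\inf\varphi$, and let $a=\inf_{x\ne b}\varphi(x)/K(x,b)$. Take
$y=b$ in \eqref{eq-Ptolemy}, divide by $K(x,b)$ and take the infimum over $x$.
This gives the upper bound in
\[
 \varphi(z)\simeq\varphi(b)+aK(z,b),
\]
while the lower bound follows from the choice of $a$ and $b$. If $a=0$, we are
done. Otherwise choose $m_0>0$ with $a\Phi(m_0)\simeq\varphi(b)$. Then
$\varphi(z)\simeq a\Phi(|z|+m_0)$.

{\bf Case 2:} $\varphi(b_n)\to0$ for some $b_n\in X$. Suppose that a subsequence
tends to infinity in $Z$. For fixed $x$ and $z$, we then have
$K(x,b_n)\simeq K(z,b_n)$ for large $n$ in this subsequence, and
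\eqref{eq-Ptolemy} with $y=b_n$ yields $\varphi(z)\lesssim\varphi(x)$. This
contradicts $\inf\varphi=0$. As $Z$ is proper, we may thus assume that
$b_n\to b\in Z$. Now \eqref{eq-Ptolemy} and \eqref{eq-stable} give
\[
 \varphi(z)K(x,b)\lesssim\varphi(x)K(z,b)
 \quad\text{for } x\in X\setm\{b\}\text{ and } z\in X.
\]
This is impossible for $z=b$, so $b\notin X$. Hence $\nu(\{b\})=0$ and $b$ is not
isolated. Moreover, $\varphi(z)\simeq a\Phi(|z|)$ for some $a>0$, and we take
$m_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Liouville}]
Multiplying a metric by $\lambda$ and the measure by $\lambda^\s$ does not
change the energy. Comparable metrics and comparable doubling measures have
comparable kernels. Hence \ref{L-b} implies \ref{L-a}, by
Theorem~\ref{thm-main}\ref{m-Besov} and~\ref{m-doubl}.

Assume \ref{L-a}, and consider first the second alternative in
Lemma~\ref{lem-base}. After scaling, \eqref{eq-phi} and \eqref{eq-Mobius} give
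\begin{equation} \label{eq-same}
 \nu'\simeq\nuhat\quad\text{and}\quad K'\simeq\Khat\quad\text{on } X.
\end{equation}
To prove uniform perfectness, suppose that $t_{i+1}\ge8t_i$, and pick
$x\in A_i^*\cap X$ and $y\in A_{i+1}^*\cap X$. Since $m$ omits the values in
$[2t_i,t_{i+1})$, we have $m(x)<2t_i$ and $m(y)\ge t_{i+1}$. Likewise, every
$z\in X$ with $m(z)<t_{i+1}$ satisfies $m(z)<2t_i$. As
$h^\s w\simeq\rho^\s$, it follows from \eqref{eq-kernel} that for such $z$,
\[
 K'(y,z)\simeq\rho(z)^\s\gtrsim\rho(x)^\s\simeq K'(y,x),
\]
with comparability throughout if $z\in A_i^*$. Thus, for a large constant $C$,
the sets $S_a'$ defined using $K'$ satisfy
\[
 S_{1/C}'(y,x)\subset\{m\ge t_{i+1}\}\quad\text{and}\quad
 A_i^*\cap X\subset S_C'(y,x).
\]
By \eqref{eq-recover} in $X$, the sets $S_{1/C}'(y,x)$ and $S_C'(y,x)$ have
comparable $\nu'$-measures. Hence \eqref{eq-tail} gives $w_i\lesssim w_{i+1}$,
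i.e.\ $t_{i+1}\lesssim t_i$. By Lemma~\ref{lem-annuli}, $Z$ is uniformly perfect
at $b$ for radii $r\ge m_0$.

It now follows from Theorem~\ref{thm-doubl} that $\nuhat$ is doubling. So
\eqref{eq-recover} holds both in $(X,d',\nu')$ and in $(\Zhat,\dhat,\nuhat)$.
Together with \eqref{eq-same} and $\nuhat(\Zhat\setm X)=0$, this shows that
$d'\simeq\dhat$, which is (ii).

If instead $\varphi$ is comparable to a constant, then after scaling
$\nu'\simeq\nu$ and $K'\simeq K$, and \eqref{eq-recover} gives (i) in the same
way.
\end{proof}

\begin{remark} \label{rmk-Liouville}
Condition \ref{L-a} is stable under composition. Hence every finite composition
of the deformations in \cite{BBKRT}, each made under the relevant uniform
perfectness assumption, is equivalent to a dilation or to a single deformation.
This includes the composition of two inversions, which was left to the reader
in \cite[Remark~4.1]{BBKRT}.

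The theorem fails if $C_0$ may depend on $p$. Indeed, on $\mathbf R^n$ with
$m_0=1$, every sufficiently large $\gamma$ in Example~\ref{ex-power} gives a
doubling sphericalization which preserves the energy for each $p$. The distance
to $\binfty$ then decays like $|x|^{-\gamma}$, whereas (ii) forces
$\gamma=n/\s$.
\end{remark}

\section{Restoring the doubling property} \label{sect-ray}

\emph{In this section, $h$ is given by \eqref{eq-h} and $1\le p<\infty$.}

\medskip

The following example shows that the set $Y$ in Theorem~\ref{thm-ray} cannot be
omitted, even if only one exponent $p$ is considered.

\begin{example} \label{ex-sparse}
Let $Z=\{a_n:n\ge0\}\subset\mathbf R$, where $a_n=4^{n^2}$ and
$\nu(\{a_n\})=2^n$. Doubling the radius of a ball increases the largest index in
it by at most one, so $\nu$ is doubling. With $b=a_0$, the metric in
\cite{BBKRT} is the infimum of the sums
$\sum_j(\rho(x_j)+\rho(x_{j-1}))d(x_j,x_{j-1})$ over chains, up to constants.
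Every chain from $a_0$ to $a_{n+1}$ has a step costing at least
$\rho(a_n)(a_{n+1}-a_n)\simeq16^n2^{-n/\s}$. That metric is therefore unbounded
when $\s>\frac14$.

Now let $\s>0$ be arbitrary. Let $d'$ be any bounded metric inducing the
discrete topology on $Z$, and let $\nu'$ be doubling with respect to $d'$.
Suppose that, for one $p$, the new energy is at most a constant times the old
one. We have $K(a_j,a_k)\simeq2^ka_k^\s$ for $j<k$, and $K'$ is bounded. Testing
with $\chi_{\{a_n\}}$ thus gives $\nu'(\{a_n\})\lesssim2^n4^{-\s n^2}$.

Let $F_n$ consist of $n$ points with the largest $\nu'$-masses, and let
$T_n=\nu'(Z\setm F_n)$. By the last estimate, $T_n$ decays faster than
exponentially. On the other hand, let $r>0$ be the $d'$-distance between $F_n$
and its complement, and choose $x\in F_n$ and $y\notin F_n$ with $d'(x,y)<2r$.
Then
\[
 T_{n-1}-T_n\le\nu'(\{x\})\le C_{\nu'}\nu'(B'(y,r))\le C_{\nu'}T_n.
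\]
Hence $T_n\ge(1+C_{\nu'})^{-n}\nu'(Z)$, a contradiction.
\end{example}

To construct $\Zt$, add one new point $y_t$ for each $t\in\mathcal D$ with
$t\le\sup_Zm$, whether or not the corresponding annulus is empty. Let $Y$ be the
set of these points, and put $m(y_t)=t$ and $\delta(y_t,z)=1$ for $z\ne y_t$.
Extend $\nu$ to a measure $\mu$ on $Z'\cup Y$ by $\mu(\{y_t\})=V(t)$. Using the
height function $\hti(t)=h(t)/t$, define $\dt$ on $\Zt=\Zhat\cup Y$ by
\eqref{eq-dhat}, and let
\[
 d\nut=\rhot^\s\,d\mu\simeq\frac{d\mu}{m^{2\s}V(m)},
 \quad\text{where } \rhot(t)=\frac{\hti(t)}{t}.
\]
If $[u]_{\theta,p,Z}<\infty$, then $u$ is integrable on balls, by Fubini's
theorem. We let $Eu=u$ on $Z'$ and
\[
 Eu(y_t)=\frac1{V(t)}\int_{B_t}u\,d\nu.
\]
The value at the null set $\{\binfty\}$ is irrelevant. One may think of $Y$ as a
single vertical ray in a hyperbolic filling, and $E$ is the usual extension to
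such fillings, see Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.

\begin{proof}[Proof of Theorem~\ref{thm-ray}]
The proofs of Lemma~\ref{lem-metric} and Proposition~\ref{prop-spher} show that
$\dt$ is a proper metric satisfying \eqref{eq-max} with $\hti$ in place of $h$.
Since $\dt(y_t,z)=\max\{\hti(t),\hti(z)\}$ for $z\ne y_t$, the points $y_t$ are
isolated, and \ref{r-a} follows from Proposition~\ref{prop-spher}.

{\bf Step 1:} \emph{Doubling.} Let $r\le\frac12\hti(x)$. If $x\in Y$, then
$\Bt(x,r)=\{x\}$. If $x\in Z'$, then $\Bt(x,r)$ avoids $Y$ and
Lemma~\ref{lem-local} applies. This gives the doubling inequality for
$r\le\frac14\hti(x)$, as well as the first of the estimates
\begin{equation} \label{eq-tilde}
 \nut(\Bt(x,\tfrac14\hti(x)))\simeq m(x)^{-2\s}\quad\text{and}\quad
 \nut(\{m\ge\tau\})\lesssim\tau^{-2\s},
\end{equation}
where $x\ne\binfty$ and $\tau>0$. The second follows by summing over dyadic
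annuli.

Now let $x\in\Zt$ and $r>\frac14\hti(x)$, with the convention
$m(\binfty)=\infty$. Then $\Bt(x,2r)\subset\{\hti<6r\}$, and the infimum of $m$
over the last set is positive. By \eqref{eq-tilde}, it suffices to show that
$\nut(\Bt(x,r))\gtrsim m(z)^{-2\s}$ for every $z\ne\binfty$ with $\hti(z)<6r$.
If $m(x)\le12m(z)$, this follows from \eqref{eq-tilde}. Otherwise there is
$y_t\in Y$ with $6m(z)\le t<12m(z)$, and
$\hti(x)\le\hti(t)\le\frac16\hti(z)<r$. Hence $\Bt(x,r)$ contains $y_t$, whose
mass is comparable to $m(z)^{-2\s}$.

{\bf Step 2:} \emph{The kernel.} Let $x,y\in Z'\cup Y$ be distinct, with
$m(x)\le m(y)$. By Step~1,
\[
 \widetilde K(x,y)\simeq\dt(x,y)^\s\nut(\Bt(x,\tfrac12\dt(x,y))).
\]
For near pairs in $Z'$, Lemma~\ref{lem-local} therefore gives
$\widetilde K(x,y)\simeq\rhot(x)^\s\rhot(y)^\s K(x,y)$. Their contribution to
$[v]_{\theta,p,\Zt}^p$ is thus comparable to $N_0(v)$. All other pairs have
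$\dt(x,y)=\hti(x)$, and by \eqref{eq-tilde} their kernel with respect to
$\mu\times\mu$ is comparable to
\begin{equation} \label{eq-k}
 k(x,y)=\biggl(\frac{m(x)}{m(y)}\biggr)^\s\frac1{m(y)^\s V(m(y))}.
\end{equation}

{\bf Step 3:} \emph{Restriction.} Keeping only the pairs $(x,y_{t_i})$ with
$x\in A_i^*$ and the pairs $(y_{t/2},y_t)$, we see from \eqref{eq-k} that
\[
 \sum_{i\in I}t_i^{-\s}\int_{A_i^*}|v-v(y_{t_i})|^p\,d\nu
 +\sum_t\frac{V(t)}{t^\s}|v(y_t)-v(y_{t/2})|^p\lesssim[v]_{\theta,p,\Zt}^p.
\]
Since $V(t)\simeq V_i$ for $t_{i-1}\le t\le t_i$, inequality \eqref{eq-sum} with
$\varepsilon=\s$ gives
\[
 \frac{V_i}{t_i^\s}|v(y_{t_i})-v(y_{t_{i-1}})|^p\lesssim
 \sum_{t\in\mathcal D,\ t_{i-1}<t\le t_i}\frac{V(t)}{t^\s}|v(y_t)-v(y_{t/2})|^p.
\]
Taking $c=v(y_{t_i})$ in the definition of $N(v)$, we conclude that
$N(v)\lesssim[v]_{\theta,p,\Zt}^p$. Now \ref{r-b} follows from Step~2 and
Theorem~\ref{thm-Besov}.

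{\bf Step 4:} \emph{Extension.} For $\xi\in Z'$, let
$P(\xi)=\{\xi\}\cup\{y_t\in Y:t>|\xi|\}$. By Step~2, Jensen's inequality and
$\mu(\{y_t\})=V(t)$,
\[
 [Eu]_{\theta,p,\Zt}^p\lesssim N_0(u)+\int_{Z'}\int_{Z'}|u(\xi)-u(\eta)|^p
 \sum_{\substack{x\in P(\xi),\ y\in P(\eta)\\ m(x)\le m(y)}}k(x,y)
 \,d\nu(\xi)\,d\nu(\eta).
\]
In the sum we have $m(y)\ge T:=\max\{|\xi|,|\eta|\}$. Summing geometric series,
first in $x$ and then in $y$, shows that for $\xi\ne\eta$ the sum is
\[
 \lesssim\frac1{T^\s V(T)}\lesssim\frac1{K(\xi,\eta)}.
\]
Hence $[Eu]_{\theta,p,\Zt}\lesssim[u]_{\theta,p,Z}$, which together with
\ref{r-b} proves \ref{r-c}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBu} {\sc Balogh, Z.} and {\sc Buckley, S.},
Sphericalization and flattening,
{\it Conform. Geom. Dyn.} {\bf 9} (2005), 76--101.

\bibitem{BBbook} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
{\it Nonlinear Potential Theory on Metric Spaces},
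EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBKRT} {\sc Bj\"orn, A., Bj\"orn, J., Korte, R., Rogovin, S.} and
{\sc Takala, T.}, Preserving Besov (fractional Sobolev) energies under
sphericalization and flattening, to appear in {\it J. Reine Angew. Math.}
{\tt arXiv:2409.17809}

\bibitem{BBL} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Li, X.},
Doubling measures and Poincar\'e inequalities for sphericalizations of metric
spaces, with applications to $p$-harmonic functions in unbounded domains,
{\it Preprint}, 2025. {\tt arXiv:2508.09795}

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
Extension and trace results for doubling metric measure spaces and their
hyperbolic fillings, {\it J. Math. Pures Appl.} {\bf 159} (2022), 196--249.

\bibitem{BK} {\sc Bonk, M.} and {\sc Kleiner, B.},
Rigidity for quasi-M\"obius group actions,
{\it J. Differential Geom.} {\bf 61} (2002), 81--106.

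\bibitem{BSS} {\sc Bonk, M., Saksman, E.} and {\sc Soto, T.},
Triebel--Lizorkin spaces on metric spaces via hyperbolic fillings,
{\it Indiana Univ. Math. J.} {\bf 67} (2018), 1625--1663.

\bibitem{BP} {\sc Bourdon, M.} and {\sc Pajot, H.},
Cohomologie $\ell_p$ et espaces de Besov,
{\it J. Reine Angew. Math.} {\bf 558} (2003), 85--108.

\bibitem{BHX} {\sc Buckley, S. M., Herron, D.} and {\sc Xie, X.},
Metric space inversions, quasihyperbolic distance, and uniform spaces,
{\it Indiana Univ. Math. J.} {\bf 57} (2008), 837--890.

\bibitem{DS} {\sc Di Marino, S.} and {\sc Squassina, M.},
New characterizations of Sobolev metric spaces,
{\it J. Funct. Anal.} {\bf 276} (2019), 1853--1874.

\bibitem{GO} {\sc Gehring, F. W.} and {\sc Osgood, B. G.},
Uniform domains and the quasi-hyperbolic metric,
{\it J. Anal. Math.} {\bf 36} (1979), 50--74.

\bibitem{Kin} {\sc Kinneberg, K.},
Rigidity for quasi-M\"obius actions on fractal metric spaces,
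{\it J. Differential Geom.} {\bf 100} (2015), 349--388.

\bibitem{KLLZ} {\sc Kline, J., Lahti, P., Li, J.} and {\sc Zhou, X.},
Geometric inequalities related to fractional perimeter: fractional Poincar\'e,
isoperimetric, and boxing inequalities in metric measure spaces,
{\it Preprint}, 2025. {\tt arXiv:2511.04187}

\bibitem{KKSS} {\sc Koch, H., Koskela, P., Saksman, E.} and {\sc Soto, T.},
Bounded compositions on scaling invariant Besov spaces,
{\it J. Funct. Anal.} {\bf 266} (2014), 2765--2788.

\bibitem{KRST1} {\sc Korte, R., Rogovin, S., Shanmugalingam, N.} and
{\sc Takala, T.}, Sharp conditions for preserving uniformity, doubling measure
and Poincar\'e inequality under sphericalization,
{\it Preprint}, 2025. {\tt arXiv:2501.01348}

\bibitem{KRST2} {\sc Korte, R., Rogovin, S., Shanmugalingam, N.} and
{\sc Takala, T.}, Solving Dirichlet problem on unbounded uniform domains by
using sphericalization techniques, {\it Preprint}, 2026. {\tt arXiv:2602.15701}

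\bibitem{KYZ} {\sc Koskela, P., Yang, D.} and {\sc Zhou, Y.},
Pointwise characterizations of Besov and Triebel--Lizorkin spaces and
quasiconformal mappings, {\it Adv. Math.} {\bf 226} (2011), 3579--3621.

\bibitem{LeS} {\sc Lehrb\"ack, J.} and {\sc Shanmugalingam, N.},
Potential theory and quasisymmetric maps between compact Ahlfors regular metric
measure spaces via Besov functions: preliminary,
{\it Preprint}, 2022. {\tt arXiv:2210.01095}

\bibitem{LS} {\sc Li, X.} and {\sc Shanmugalingam, N.},
Preservation of bounded geometry under sphericalization and flattening,
{\it Indiana Univ. Math. J.} {\bf 64} (2015), 1303--1341.

\bibitem{Vu} {\sc Vuorinen, M.},
Conformal invariants and quasiregular mappings,
{\it J. Anal. Math.} {\bf 45} (1985), 69--115.

\end{thebibliography}
\end{document}
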